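\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dive}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the quantitative comparison result\\ for first-order Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the stability theorem of Amato and Barbato for the Giarrusso--Nunziante inequality, with explicit exponents and constants. An integration by parts takes the place of the quantitative P\'olya--Szeg\H{o} principle, and no pseudo-rearrangements are needed. A separate argument shows that both exponents can be lowered to the optimal value $2$.
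\end{abstract}

\section{Introduction}

Symmetrisation bounds the solution of a boundary value problem by the solution of a radial problem on a ball. This paper concerns the eikonal equation, and what can be said about the domain and the solution when that bound is almost attained.

Let $\Omega\subset\R^n$ be a bounded open set and let $\Omega^\sharp=B_R$ be the centred ball of the same measure. Given $f\ge0$ on $\Omega$, with spherically increasing rearrangement $f_\sharp$, consider the problems
\begin{align}
|\nabla u|&=f\quad\text{a.e. in }\Omega, & u&=0\quad\text{on }\partial\Omega,\label{pb}\\
|\nabla u^G|&=f_\sharp\quad\text{a.e. in }\Omega^\sharp, & u^G&=0\quad\text{on }\partial\Omega^\sharp.\label{pbG}
\end{align}
A solution to \eqref{pb} is any $u\in W_0^{1,1}(\Omega)$ satisfying the equation almost everywhere; it may change sign. We write $u^G$ for the spherically decreasing solution to \eqref{pbG}. Giarrusso and Nunziante \cite{GN} proved that the deficit
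\[
\eps:=\norm{u^G}_{L^1(\Omega^\sharp)}-\norm{u}_{L^1(\Omega)}
\]
is non-negative. The case of equality, which forces radial symmetry, was studied in \cite{BM,M}.

Amato and Barbato \cite{AB} showed that this rigidity is stable. The distance from symmetry is measured by
\[
\alpha(\Omega):=\min_{y\in\R^n}\frac{|\Omega\triangle B_R(y)|}{|\Omega|},
\qquad
d(u):=\min_{\pm}\inf_{x_0\in\R^n}\norm{u\pm u^\sharp(\cdot+x_0)}_{L^1(\R^n)}.
\]
Here $\alpha$ is the Fraenkel asymmetry, $u^\sharp$ is the Schwarz symmetrisation of $|u|$, and functions are extended by zero. Our purpose is to give a simpler proof of their main result \cite[Theorem 1.1]{AB}, which we obtain in the following form.

\begin{theorem}\label{main}
Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and let $f\in L^\infty(\Omega)$ satisfy $0<m\le f\le M$. Then every solution $u$ to \eqref{pb} satisfies
\[
C_1\,\alpha(\Omega)^3+C_2\,d(u)^6\le\norm{u^G}_{L^1(\Omega^\sharp)}-\norm{u}_{L^1(\Omega)},
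\]
where
\[
C_1=\frac{mR|\Omega|}{12n(\gamma_n+4)},\qquad C_2=\frac{C_1}{(4nMR|\Omega|)^6},
\]
and $\gamma_n$ is the constant in the quantitative isoperimetric inequality \eqref{qii}.
\end{theorem}

In \cite{AB} the exponent of $d(u)$ is an unspecified $\theta(n)$, and only $C_1$ is explicit. The bound on $\alpha(\Omega)$ is proved there with the pseudo-rearrangements of \cite{AT}, a pointwise comparison with an auxiliary radial problem, and a case analysis on a threshold level. The bound on $d(u)$ goes through a second comparison theorem and an estimate of the Dirichlet energy of $u^\sharp$, and then rests on the quantitative P\'olya--Szeg\H{o} principle of \cite{CFET}.

We use none of these. The only stability theorem we quote is the quantitative isoperimetric inequality which, as in \cite{AB}, is applied to the superlevel sets of $|u|$. One use of the coarea formula then gives the bound on $\alpha(\Omega)$. The main point is that the bound on $d(u)$ is an elementary consequence. Indeed, with the origin at the centre of an optimal ball for $\Omega$, an integration by parts shows that $|u|$ and $u^\sharp$ have almost the same integral against $\min\{|x|,1\}$. This forces them to be close in $L^1$.

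The optimality of the exponents is left open in \cite{AB}. It can be settled with about one more page, which plays no role in the proof of Theorem \ref{main}.

\begin{theorem}\label{sharp}
Under the assumptions of Theorem \ref{main}, there exists $C=C(n,|\Omega|,m,M)$ such that
\[
\alpha(\Omega)^2+d(u)^2\le C\eps .
\]
Neither exponent can be replaced by a smaller one.
\end{theorem}

Several ingredients have precedents. The transfer of asymmetry from a domain to nearby level sets is due to Hansen and Nadirashvili \cite{HN}; see also \cite[Lemma 2.8]{BD}. For the torsion problem, Guerra, Machado and Ramos \cite{GMR} use it in essentially the form \eqref{transfer}, together with an exact level-set formula for the deficit. They also reach the sharp exponent by controlling the oscillation of the gradient on level sets, as we do by other means in Section \ref{sec5}. Our weight $w$ is, up to a constant, the function $h_u$ of \cite[Section 4]{AB}. The fact that a moment controls the distance of a function from its rearrangement is well known \cite{MP,CF,L}, and we include a proof of the case we need. Acampora, Lamboley and Mazari-Fouquer \cite{ALM} combine this fact with integration by parts and the stability theory of the Saint-Venant inequality to treat Talenti's comparison for the Poisson equation. Theirs is the closest argument to Section \ref{sec4} that we know.

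Section \ref{sec2} fixes the notation and lists the tools. Theorem \ref{main} is proved in Sections \ref{sec3} and \ref{sec4}, one for each term, and Theorem \ref{sharp} in Section \ref{sec5}.

\section{Notation and preliminaries}\label{sec2}

We write $B$ for the centred unit ball, $\omega_n=|B|$, $P(E)$ for the perimeter of $E$, and $\norm{\cdot}_1$ for the norm of $L^1(\R^n)$. If $v\ge0$ is Lipschitz with compact support and $g\ge0$ is a Borel function, the coarea formula \cite{AFP} gives
\begin{equation}\label{coarea}
\int_{\R^n}g(v)|\nabla v|\,dx=\int_0^\infty g(t)P(\{v>t\})\,dt.
\end{equation}

\subsection{Rearrangements}
Two non-negative functions are \emph{equimeasurable} if their superlevel sets at each positive height have the same measure. The function $u^\sharp$ is radial, non-increasing and equimeasurable with $|u|$. The function $f_\sharp(x)=F(|x|)$ on $B_R$ is equimeasurable with $f$, and $F\colon[0,R]\to[m,M]$ is non-decreasing. Thus $u^G(x)=\int_{|x|}^RF(s)\,ds$, and by Fubini's theorem
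\begin{equation}\label{uG}
n\norm{u^G}_1=\int_{B_R}|x|f_\sharp\,dx.
\end{equation}
We use the Hardy--Littlewood inequality \cite[Theorem 3.4]{LL} in the following form. If $k\ge0$ is non-decreasing on $[0,R]$ and $\phi\ge0$ is equimeasurable with $k(|x|)\chi_{B_R}$, then
\begin{equation}\label{HL}
\int_{\R^n}\phi f\,dx\le\int_{B_R}k(|x|)f_\sharp\,dx.
\end{equation}

\subsection{Two quantitative inequalities}
The first was proved in \cite{FMP}, and with an explicit constant in \cite{FiMP}.

\begin{theorem}[Quantitative isoperimetric inequality]
There is $\gamma_n>0$ such that, for every measurable $E\subset\R^n$ with $0<|E|<\infty$,
\begin{equation}\label{qii}
P(E)\ge n\omega_n^{1/n}|E|^{1-1/n}\Bigl(1+\frac{\alpha(E)^2}{\gamma_n}\Bigr).
\end{equation}
\end{theorem}

The second is immediate. If $\varphi\ge0$ on a set $S$ of finite measure and $|\{x\in S:\varphi\le s\}|\le Ls$ for all $s>0$, then
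\begin{equation}\label{bath}
\int_S\varphi\,dx=\int_0^\infty|\{x\in S:\varphi>s\}|\,ds\ge\int_0^\infty(|S|-Ls)_+\,ds=\frac{|S|^2}{2L}.
\end{equation}

\subsection{Rescaling and level sets}
Replacing $u$ by $u(Rx)/(MR)$ preserves $\alpha(\Omega)$, turns $m$ into $m/M$, and divides $\eps$ and $d(u)$ by $MR^{n+1}$. Both theorems are invariant under this change, so from now on
\[
\Omega^\sharp=B,\qquad m\le f\le1\ \text{ in }\Omega .
\]
Extended by zero, $u$ has a $1$-Lipschitz representative on $\R^n$. Set $v=|u|$, so that $|\nabla v|=f$ a.e. We have $v\le1$, since otherwise $v$ would be positive on a ball of measure larger than $|\Omega|$. For $0\le t\le1$ define $E_t$, $\mu$ and $\rho\ge0$, and then $w$, by
\[
E_t=\{v>t\},\qquad \mu(t)=|E_t|=\omega_n\rho(t)^n,\qquad w=\rho(v)\ \text{ in }\Omega .
\]
The gradient of $v$ vanishes a.e. on each set $\{v=t\}$, and $f>0$ in $\Omega$, so these sets meet $\Omega$ in measure zero. Hence $\rho$ decreases continuously from $\rho(0)=1$ to $\rho(1)=0$. In $\Omega$ we have $\{w<\rho(t)\}\subset E_t\subset\{w\le\rho(t)\}$, so that $|\{w<r\}|\le\omega_nr^n\le|\{w\le r\}|$ for every $r\in[0,1]$. Therefore
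\begin{equation}\label{equi}
w\text{ on }\Omega\text{ is equimeasurable with }|x|\text{ on }B.
\end{equation}

\section{Asymmetry of the domain}\label{sec3}

By the isoperimetric inequality,
\[
\delta(t):=\rho(t)P(E_t)-n\mu(t)\ge0 .
\]
The next lemma contains the inequality of Giarrusso and Nunziante.

\begin{lemma}\label{deficit}
We have $\displaystyle\int_0^1\delta(t)\,dt=\int_\Omega wf\,dx-n\norm{u}_1\le n\eps$.
\end{lemma}

\begin{proof}
The equality follows from \eqref{coarea} with $g=\rho$ and from $\int_0^1\mu\,dt=\norm{u}_1$. By \eqref{equi}, \eqref{HL} and \eqref{uG}, $\int_\Omega wf\,dx\le n\norm{u^G}_1$.
\end{proof}

\begin{prop}\label{domain}
We have $\displaystyle\alpha(\Omega)^3\le\frac{6n(\gamma_n+4)}{m\omega_n}\,\eps$.
\end{prop}

\begin{proof}
Let $\rho=\rho(t)>0$ and let $B_\rho(y)$ be an optimal ball for $\alpha(E_t)$. Since $|E_t\setminus\Omega|=0$, we have $|B_1(y)\setminus\Omega|\le|B_\rho(y)\setminus E_t|+\omega_n(1-\rho^n)$, whence
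\begin{equation}\label{transfer}
\alpha(\Omega)\le\rho^n\alpha(E_t)+2(1-\rho^n).
\end{equation}
By \eqref{qii}, $n\mu\le\rho P(E_t)\,\gamma_n/(\gamma_n+\alpha(E_t)^2)$. As $\alpha(E_t)\le2$ and $\rho\ge\rho^{2n}$, it follows that
\[
(\gamma_n+4)\,\delta(t)\ge\rho\,\alpha(E_t)^2P(E_t)\ge\bigl(\alpha(\Omega)-2(1-\rho^n)\bigr)_+^2\,P(E_t).
\]
Both ends vanish when $\rho(t)=0$. Integrating in $t$ and using Lemma \ref{deficit}, \eqref{coarea} and \eqref{equi}, we find
\begin{align*}
n(\gamma_n+4)\,\eps&\ge\int_\Omega\bigl(\alpha(\Omega)-2(1-w^n)\bigr)_+^2\,f\,dx\\
&\ge m\omega_n\int_0^1(\alpha(\Omega)-2s)_+^2\,ds=\frac{m\omega_n}{6}\,\alpha(\Omega)^3.\qedhere
\end{align*}
\end{proof}

\section{Almost radiality of the solutions}\label{sec4}

We first compare $v$ with $u^\sharp$, and then $u$ with $\pm v$.

\begin{prop}\label{radial}
Translate $\Omega$ so that $B$ is an optimal ball for $\alpha(\Omega)$. Then
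\[
\norm{v-u^\sharp}_1^2\le8n\omega_n\bigl(2\eps+\omega_n\alpha(\Omega)\bigr).
\]
\end{prop}

\begin{proof}
Let $a=|\Omega\setminus B|=\omega_n\alpha(\Omega)/2$ and $h(x)=\min\{|x|,1\}$. We estimate
\[
I:=\int_{\R^n}h\,(v-u^\sharp)\,dx
\]
from above and from below.

The Lipschitz field $X=h^2x/|x|$ has divergence $(n+1)|x|$ in $B$ and $(n-1)/|x|\ge0$ outside. Integrating by parts and applying \eqref{HL} to $\phi=|x|^2\chi_B$, we get
\[
(n+1)\int_B|x|v\,dx\le-\int_{\R^n}X\cdot\nabla v\,dx\le\int_B|x|^2f\,dx+a\le\int_B|x|^2f_\sharp\,dx+a.
\]
The function $k(r)=2r-r^2$ is also increasing on $[0,1]$. So \eqref{uG}, \eqref{HL} with $\phi=k(w)\chi_\Omega$, \eqref{coarea} and $\delta\ge0$ give
\begin{align*}
2n\norm{u^G}_1-\int_B|x|^2f_\sharp\,dx&\ge\int_\Omega(2w-w^2)f\,dx=\int_0^1(2-\rho)\rho P(E_t)\,dt\\
&\ge n\int_0^1(2-\rho)\mu\,dt=2n\norm{u}_1-(n+1)\int_B|x|u^\sharp\,dx,
\end{align*}
where the last step uses $n\rho\mu=(n+1)\int_{B_\rho}|x|\,dx$. Together, the two estimates yield
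\[
(n+1)\int_B|x|(v-u^\sharp)\,dx\le2n\eps+a.
\]
The complement of $B$ contributes at most $a$ to $I$, because $v\le1$. Hence $I\le2\eps+2a$.

For the lower bound, let $\rho=\rho(t)$. The sets $E_t$ and $B_\rho$ have equal measure, and $h\ge\rho$ outside $B_\rho$. By \eqref{bath} with $L=n\omega_n$,
\[
\int_{E_t}h\,dx-\int_{B_\rho}h\,dx=\int_{E_t\setminus B_\rho}(h-\rho)\,dx+\int_{B_\rho\setminus E_t}(\rho-|x|)\,dx\ge\frac{|B_\rho\setminus E_t|^2}{2n\omega_n}=\frac{|E_t\triangle B_\rho|^2}{8n\omega_n}.
\]
The integral of the left-hand side over $0<t<1$ is $I$, and that of $|E_t\triangle B_\rho|$ is $\norm{v-u^\sharp}_1$. The Cauchy--Schwarz inequality gives $\norm{v-u^\sharp}_1^2\le8n\omega_nI$.
\end{proof}

\begin{lemma}\label{sign}
We have $\min_\pm\norm{u\pm v}_1^2\le2n\omega_n\eps$.
\end{lemma}

\begin{proof}
For $t>0$, the set $E_t$ is the union of $\{u>t\}$ and $\{u<-t\}$, whose measures we call $\mu_+(t)$ and $\mu_-(t)$. These sets are at positive distance, so their perimeters add. Apply the isoperimetric inequality to each of them. Then use, with $s=\mu_\pm/\mu$, the bound $ns^{1-1/n}\ge ns+s(1-s)$, which follows from the convexity of $s^{-1/n}$. Whenever $\mu(t)>0$, we obtain
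\[
\delta\ge n\mu^{1/n}\bigl(\mu_+^{1-1/n}+\mu_-^{1-1/n}\bigr)-n\mu\ge\frac{2\mu_+\mu_-}{\mu}\ge\frac{2\mu_+\mu_-}{\omega_n}.
\]
Both $\mu_+$ and $\mu_-$ are non-increasing, so Lemma \ref{deficit} and Chebyshev's integral inequality give
\[
2n\omega_n\eps\ge4\int_0^1\mu_+\mu_-\,dt\ge4\int_0^1\mu_+\,dt\int_0^1\mu_-\,dt=\norm{u+v}_1\norm{u-v}_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\sigma\ge0$ by $\sigma^3=6n(\gamma_n+4)\eps/(m\omega_n)$. Proposition \ref{domain} says that $\alpha(\Omega)\le\sigma$. Since $\eps\le\norm{u^G}_1\le\omega_n$, we also have $\eps/\omega_n\le(\eps/\omega_n)^{1/3}\le\sigma/3$. By Lemma \ref{sign} and Proposition \ref{radial},
\[
d(u)^2\le2\min_\pm\norm{u\pm v}_1^2+2\norm{v-u^\sharp}_1^2\le n\omega_n\bigl(36\eps+16\omega_n\alpha(\Omega)\bigr)\le28n\omega_n^2\sigma\le(4n\omega_n)^2\sigma.
\]
Thus $\alpha(\Omega)^3+\bigl(d(u)/(4n\omega_n)\bigr)^6\le2\sigma^3$, which is the claim for $R=M=1$.
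\end{proof}

\section{The source term and the optimal exponents}\label{sec5}

We begin by showing that $f$ is close to a function of $v$. This is a version of \cite[Proposition 1.2]{AB}, which is deduced there from \cite{CF}.

\begin{lemma}\label{source}
We have $\norm{f-F(w)}_{L^1(\Omega)}^2\le4n^2\omega_n\eps$.
\end{lemma}

\begin{proof}
For $0<\lambda<1$, the subsets $\{f>\lambda\}$ and $\{F(w)>\lambda\}$ of $\Omega$ have equal measure. Up to a null set, the second is $\{w>r_\lambda\}$ for some $r_\lambda\in[0,1]$. Let $S_\lambda$ be their symmetric difference. By \eqref{uG}, \eqref{equi} and the equality in Lemma \ref{deficit}, followed by \eqref{bath} with $L=2n\omega_n$,
\[
n\eps\ge\int_\Omega w\,(F(w)-f)\,dx=\int_0^1\int_{S_\lambda}|w-r_\lambda|\,dx\,d\lambda\ge\int_0^1\frac{|S_\lambda|^2}{4n\omega_n}\,d\lambda.
\]
Since $\int_0^1|S_\lambda|\,d\lambda=\norm{f-F(w)}_{L^1(\Omega)}$, the Cauchy--Schwarz inequality concludes the proof.
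\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Positive constants $c,C$ depend only on $n$ and $m$. As $\alpha(\Omega)\le2$ and $d(u)\le2\omega_n$, we may assume that $\eps$ is smaller than such a constant.

\medskip\noindent\emph{Step 1: normalising the gradient.} Set
\[
\Psi(t)=\int_0^t\frac{ds}{F(\rho(s))},\qquad z=\Psi(v),\qquad\eta=\bigl||\nabla z|-\chi_\Omega\bigr|.
\]
Outside a countable set, $\Psi'=1/F(\rho)\in[1,1/m]$. Hence $z$ is Lipschitz and $|\nabla z|=f/F(w)$ a.e. in $\Omega$, so Lemma \ref{source} gives $\norm{\eta}_1\le C\sqrt\eps$. For a bounded Borel function $g\ge0$, \eqref{coarea} gives $\int_\Omega g(v)w|\nabla z|\,dx=\int_0^1g\Psi'(n\mu+\delta)\,dt$. Therefore, by Lemma \ref{deficit},
\[
\int_\Omega g(v)w\,dx\le n\int_0^1g\Psi'\mu\,dt+C\sqrt\eps\,\sup g.
\]
Choosing $g=1$ and $g=\chi_{(0,t)}/(n\mu)$, and recalling \eqref{equi}, we obtain
\begin{gather}
\int_B|x|\,dx\le n\norm{z}_1+C\sqrt\eps,\label{mass}\\
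1-\rho(t)\le\Psi(t)+C\sqrt\eps\qquad\text{whenever }\rho(t)\ge1/2.\label{height}
\end{gather}

\medskip\noindent\emph{Step 2: the domain.} Let $\rho(t_0)=1/2$. For small $\eps$, \eqref{height} gives $t_0\ge m/4$. By Lemma \ref{deficit} we can fix $t\in(0,t_0)$ with $\delta(t)\le C\eps$. Put $r=\rho(t)\ge1/2$. By \eqref{qii}, after a translation, the set $N=B_r\setminus E_t$ satisfies $|N|\le C\sqrt\eps$.

Let $Z=\{z=0\}$, and let $\ell$ denote length. For almost every unit vector $\xi$, the derivative of $z$ along the segment $J=\{s\xi:1/4\le s\le1\}$ is at most $1+\eta$ in modulus, a.e. on $J$. We claim that then
\begin{equation}\label{ray}
\ell(J\cap Z)\le3\,\ell(J\cap N)+\int_J\eta\,d\ell+C\sqrt\eps.
\end{equation}
This is clear if $J$ misses $Z$. It is also clear if $J$ misses $E_t$, for then $3\ell(J\cap N)\ge3/4=\ell(J)$. Otherwise $J$ contains an open segment $J'$ on which $0<z<\Psi(t)$, and at whose ends $z$ takes the values $0$ and $\Psi(t)$. Then
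\[
\Psi(t)\le\ell(J')+\int_J\eta\,d\ell,\qquad\ell(J\cap Z)+\ell(J')\le\ell(J\setminus E_t)\le1-r+\ell(J\cap N),
\]
and \eqref{ray} follows from \eqref{height}.

Now integrate \eqref{ray} over $\xi$. The polar Jacobian lies between $4^{1-n}$ and $1$ on $J$, and $B_{1/4}\cap Z\subset N$. We get
\begin{equation}\label{close}
|\Omega\setminus B|=|B\setminus\Omega|=|B\cap Z|\le C\sqrt\eps,
\end{equation}
and so $\alpha(\Omega)^2\le C\eps$.

\medskip\noindent\emph{Step 3: the solution.} Let $\psi=z-(1-|x|)_+$ and $Y=x/\max\{|x|,1\}$. Then $\dive Y=n$ in $B$, while $\dive Y\ge0$ and $\psi\ge0$ outside $B$. Moreover $Y\cdot\nabla\psi\ge-\eta-\chi_{\Omega\setminus B}$, so the negative part of $Y\cdot\nabla\psi$ has integral at most $C\sqrt\eps$. Integrating by parts, first with $|\psi|$ and then with $\psi$, we find
\[
n\int_B|\psi|\,dx\le\int_{\R^n}|Y\cdot\nabla\psi|\,dx\le\int_{\R^n}Y\cdot\nabla\psi\,dx+C\sqrt\eps\le-n\int_B\psi\,dx+C\sqrt\eps.
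\]
By \eqref{close} and $z\le1/m$, we have $\int_{\R^n\setminus B}z\,dx\le C\sqrt\eps$. Together with \eqref{mass}, this gives
\[
-n\int_B\psi\,dx=\int_B|x|\,dx-n\int_Bz\,dx\le C\sqrt\eps,
\]
and hence $\norm{\psi}_1\le C\sqrt\eps$.

The function $U=\Psi^{-1}((1-|x|)_+)$ is well defined, as $\Psi(1)\ge1$, and $U=U^\sharp$. Schwarz symmetrisation does not increase $L^1$ distances \cite[Theorem 3.5]{LL}, and $\Psi^{-1}$ is $1$-Lipschitz. Thus
\[
\norm{v-u^\sharp}_1\le2\norm{v-U}_1\le2\norm{\psi}_1\le C\sqrt\eps,
\]
and Lemma \ref{sign} gives $d(u)^2\le C\eps$.

\medskip\noindent\emph{Step 4: optimality.} For small $|s|$, let $\Omega_s$ be the centred ellipsoid with semi-axes $e^s,e^{-s},1,\dots,1$. Take $f\equiv1$ and $u=\operatorname{dist}(\cdot,\R^n\setminus\Omega_s)$, so that $u^G=1-|x|$. The principal curvatures $\kappa_i$ of $\partial\Omega_s$ are $1+O(s)$. For $0\le t\le1-C|s|$, Steiner's formula for inner parallel sets therefore gives
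\[
\mu(t)=\omega_n-\int_0^t\int_{\partial\Omega_s}\prod_{i=1}^{n-1}(1-\tau\kappa_i)\,d\mathcal H^{n-1}\,d\tau.
\]
The coefficients of this polynomial in $t$ are smooth in $s$. They are also even, because $\Omega_{-s}$ is congruent to $\Omega_s$. So $\mu(t)=\omega_n(1-t)^n+O(s^2)$ in this range, and $\eps\le Cs^2$.

For $0\le t\le1/2$, the set $E_t$ is convex and symmetric about the origin, so by the Brunn--Minkowski inequality the centred ball is optimal for $\alpha(E_t)$. The radial function of $E_t$ is $1-t+s(\xi_1^2-\xi_2^2)+O(s^2)$, and thus $\alpha(E_t)\ge c|s|$. It follows that $\alpha(\Omega_s)\ge c|s|$ and $d(u)\ge\int_0^{1/2}\mu(t)\alpha(E_t)\,dt\ge c|s|$. Letting $s\to0$ rules out every exponent below $2$ for either term.
\end{proof}

\end{document}
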